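# Positivity Proofs for Holonomic Sequences of Every Order: A Completeness Theorem for Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inequalities for holonomic sequences are usually proved by induction on $n$, with a strengthened hypothesis (a *certificate*) built from polynomial inequalities in $n$ and consecutive terms. We determine exactly when a certificate exists. It exists if and only if the inequality survives, from some index on, all small perturbations of the initial values that preserve the polynomial identities of the sequence. The order, the characteristic roots and the initial values are unrestricted, and the inequality may be nonlinear.

Moreover, a single certificate, depending only on the recurrence and the inequality, serves every solution that has any certificate. For positivity it can be taken to be a family of convex cones. We obtain a procedure that halts on every instance that an induction of this kind can settle. These include some instances on the exceptional hyperplanes of earlier procedures. Other instances on those hyperplanes provably have no certificate of any shape.

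## 1 Introduction

A sequence $f\colon\mathbb N\to\mathbb R$ is *holonomic* of order $r$ if

$$f(n+r)=P_{r-1}(n)f(n+r-1)+\dots+P_0(n)f(n)\tag{1}$$

with $P_0,\dots,P_{r-1}\in\mathbb R(x)$. Many counting sequences, binomial sums and values of special functions are holonomic. The *Positivity Problem* asks whether $f(n)>0$ for all $n$, given the recurrence and the initial values. Even with constant coefficients, it runs into open problems of Diophantine approximation at order six [OW14].

The main automatic method is induction. One looks for a condition on $n,f(n),\dots,f(n+r-1)$ that implies the desired inequality, passes from $n$ to $n+1$, and holds at some index. Kauers and Pillwein [KP10] asked for criteria that tell when this method, or a variation of it, succeeds. We answer this question for the most general variation, in which the condition is an arbitrary semialgebraic set.

### 1.1 Previous research

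#### 1.1.1 Procedures for proving positivity

Gerhold and Kauers [GK05] introduced the method, and its termination was studied for low orders in [KP10, Pil13]. The best-known result for general order concerns recurrences of *Poincaré type*, whose coefficients have finite limits.

**Theorem 1.1** (Ibrahim and Salvy [IS26]). *Suppose that (1) is of Poincaré type, has a unique simple dominant characteristic root, and satisfies $0\notin P_0(\mathbb N)$. Then positivity is decidable, by induction with an invariant cone, for initial values outside an exceptional hyperplane.*

Ibrahim [Ibr25] treats some recurrences with several dominant roots, using cones that vary with $n$. Li [Li26] gives a sufficient condition for ultimate positivity when the dominant root is unique. Order two is studied in [KKL+21, HK25].

Our starting point is the work of Hagihara [Hag26]. It handles a class of third-order recurrences with a multiple dominant root, outside an exceptional plane, using certificates built from scaled differences $f(n+1)-S(n)f(n)$. It also asks for extensions to higher order.

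Each of these induction procedures fixes a shape of certificate. When one of them fails, it has not been known in general whether another shape would succeed. Methods based on complex analysis, such as [DMM22], are of a different kind and are not considered here.

#### 1.1.2 Existence of invariants

For a *constant* rational matrix, Fijalkow et al. [FOOPW17] decide whether a semialgebraic invariant separates an orbit from a point. Almagor, Chistikov, Ouaknine and Worrell [ACOW22] extend this to semialgebraic targets. Theirs is the closest result to ours. It relies on the closed form of matrix powers, which has no counterpart for (1).

Converse theorems for barrier certificates, such as Ratschan's [Rat18], are similar in spirit. They assume safety under perturbations of the dynamics, whereas we perturb only the initial values.

### 1.2 Contributions

First, we characterize the solutions that have a certificate, for every recurrence and every semialgebraic property (Theorem 3.2). We also show that one certificate serves all these solutions, and that their initial values form a semialgebraic set.

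Second, we give a procedure and an exact characterization of its termination (Theorem 3.5). On a sequence defined by (1) and explicit initial values, it halts whenever one of the procedures in [GK05, KP10, Pil13, IS26, Ibr25, Hag26] does. No procedure based on semialgebraic certificates can prove more instances.

Third, we explain what happens on exceptional hyperplanes. Some solutions there have certificates, but already at order two others have none (Section 6). In particular, induction alone cannot decide the Positivity Problem.

## 2 Preliminaries

"Large" always means sufficiently large. We write $1$ for the identity matrix and $\|\cdot\|$ for the Euclidean or Frobenius norm. For real algebraic geometry we refer to [BCR98].

### 2.1 Systems and certificates

We consider *solutions* $v\colon\mathbb N\to\mathbb R^r$ of

$$v(n+1)=A(n)v(n),\qquad A\in \mathrm{GL}_r(\mathbb R(x)),\tag{2}$$

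where $A(n)$ is defined and invertible for all $n\in\mathbb N$. After dropping finitely many terms, and lowering the order if $P_0=0$, recurrence (1) takes this form with $v(n)=(f(n),\dots,f(n+r-1))$. A *fundamental matrix* is an invertible matrix solution of (2).

A *property* is a semialgebraic set $T\subseteq\mathbb R\times\mathbb R^r$, with fibres $T_x$. For example, positivity is $\{(x,y):y_1>0\}$. Monotonicity, log-concavity and Turán-type inequalities are also properties.

**Definition 2.1.** A *certificate* for $T$ is a semialgebraic set $I\subseteq T$ such that, for every $(x,y)\in I$, the matrix $A(x)$ is defined and $(x+1,A(x)y)\in I$. It *accepts* $v$ if $(n,v(n))\in I$ for some $n$, and hence for all later $n$.

A lower bound $x\ge N$ can be made part of $I$. Hypotheses on more than $r$ consecutive terms are covered, because $v(n)$ determines the later terms. Auxiliary variables with semialgebraic updates, such as other holonomic sequences or $n \bmod m$, add no power, because they can be projected away.

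### 2.2 Germs and formal series

Let $K$ be the field of germs at $+\infty$ of semialgebraic functions of $x$. Puiseux expansion embeds it in $\hat K=\bigcup_q\mathbb R((x^{-1/q}))$. Both fields are real closed, and the shift $\sigma\colon x\mapsto x+1$ acts on both. Their complexifications are $K_{\mathbb C}$ and $\hat K_{\mathbb C}$. For series, $O$ and $o$ refer to leading exponents.

We use the *transfer principle*. A first-order sentence with parameters in $K$ holds in a real closed extension of $K$ if and only if it holds in $\mathbb R$ for all large real $x$, or equivalently for all large integers $x$.

Let $Y$ be a vector or matrix of variables, and define the automorphism $\tau F(x,Y)=F(x+1,A(x)Y)$ of $K[Y]$. The real zero sets $Z_x$ of an ideal $\mathfrak a$ are defined, for large $x$, by a finite set of generators. If $\tau\mathfrak a=\mathfrak a$, then the images of these generators also generate $\mathfrak a$, so

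$$A(x)Z_x=Z_{x+1}\quad\text{for large }x.\tag{3}$$

### 2.3 Formal normal form

Solving term by term shows that every series that is $o(1/x)$ equals $\sigma h-h$ for some $h=o(1)$. No nonzero constant multiple of $1/x$ has the form $\sigma h-h$.

Call $\lambda\in\hat K_{\mathbb C}^\times$ *trivial* if $\lambda=\sigma(h)/h$ for some $h\in\hat K_{\mathbb C}^\times$. Dividing by $\sigma(x^\nu)/x^\nu$ and taking logarithms gives

$$\lambda\text{ is trivial}\iff\lambda=1+\nu/x+o(1/x)\text{ for some }\nu\in\mathbb Q.\tag{4}$$

**Theorem 2.2** (Turrittin [Tur60]; see [CF98] and [PS97, Ch. 6]). *There is $\hat H\in\mathrm{GL}_r(\hat K_{\mathbb C})$ such that $\sigma(\hat H)^{-1}A\hat H$ is block diagonal with blocks $\lambda_j\exp(\Lambda_j/x)$, where $\lambda_j\in K_{\mathbb C}^\times$ and $\Lambda_j$ is a constant nilpotent matrix.*

The sources use various blocks of the form $\lambda_j\exp(\Lambda_j/x+X_j)$, where $X_j$ is a polynomial in $\Lambda_j$ with coefficients $o(1/x)$. Such a term is removed by multiplying the corresponding columns of $\hat H$ on the right by $\exp h$, where $h$ is a polynomial in $\Lambda_j$ with $\sigma h-h=X_j$.

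## 3 Results

### 3.1 Solutions that have a certificate

**Definition 3.1.** An *identity* of a solution $v$ is a polynomial $F\in\mathbb R[x,y]$ with $F(n,v(n))=0$ for all large $n$. A solution $w$ is a *specialization* of $v$ if every identity of $v$ is an identity of $w$.

We say that $v$ satisfies $T$ *stably* if there are $\varepsilon>0$ and $N$ such that every specialization $w$ of $v$ with $\|w(0)-v(0)\|<\varepsilon$ satisfies $(n,w(n))\in T$ for all $n\ge N$.

**Theorem 3.2.** *For every system (2) and every property $T$, there is a certificate $I^*$ for $T$ such that the following are equivalent for every solution $v$.*

1. *Some certificate for $T$ accepts $v$.*
2. *The solution $v$ satisfies $T$ stably.*
3. *The certificate $I^*$ accepts $v$.*

*The initial values of these solutions form a semialgebraic set. If $A$ and $T$ are defined over $\overline{\mathbb Q}\cap\mathbb R$, then $I^*$ can be chosen over that field. If every $T_x$ is a convex cone, then $I^*$ can be chosen so that every $I^*_x$ is one.*

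Here a convex cone is a set closed under addition and positive scaling.

As in [Hag26], call $f$ *robustly ultimately positive* if all solutions with nearby initial values are positive for large $n$.

**Corollary 3.3.** *Every robustly ultimately positive solution of (1) has a positivity certificate. The converse holds for solutions with no nonzero identity.*

*Proof.* Choose a small simplex with the initial values of $f$ in its interior. The solutions given by its vertices are positive from a common index on, and hence so are their convex combinations. This gives stability. If there is no nonzero identity, then every solution is a specialization, so stability implies robustness. ∎

**Example 3.4.** Let $h(n)=4^{-n}\binom{2n}{n}$, so that $h(n+1)=W(n)h(n)$ with $W=(x+\frac12)/(x+1)$. By Wallis's formula, $nh(n)^2$ increases strictly to $1/\pi$, and $(n+\frac12)h(n)^2$ decreases strictly to $1/\pi$. Hence

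$$\alpha\, n\,h(n)^2<1$$

for all $n$ when $0<\alpha\le\pi$. For $\alpha<\pi$, the classical strengthening $\{x\ge0,\ \alpha(x+\frac12)y^2\le1\}$ is a certificate that accepts $h$.

For $\alpha=\pi$ no certificate accepts $h$. Indeed, $(1+\varepsilon)h$ violates the inequality for large $n$, so it suffices to show that $h$ has no nonzero identity. Otherwise the identities would generate an ideal of $\mathbb R(x)[y]$ with a monic generator $F$ of degree $j\ge1$. Its constant term $q$ is nonzero because $h(n)\ne0$. From $\tau F=W^jF$ we get $\sigma(q)/q=W^j$. But $\sigma(q)/q$ has equally many zeros and poles in each class modulo $\mathbb Z$, and $W^j$ does not.

### 3.2 A procedure for proving inequalities

**Theorem 3.5.** *There is a procedure that takes $A$, $T$ and $v(0)$ over $\overline{\mathbb Q}\cap\mathbb R$ as input and behaves as follows.*

- **Correctness.** *If it halts, it reports correctly whether $(n,v(n))\in T$ for all $n\in\mathbb N$.*
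- **Termination.** *It halts if and only if $(n,v(n))\notin T$ for some $n$, or $v$ satisfies $T$ stably.*

## 4 Method

Let $I_0,I_1,\dots$ enumerate the semialgebraic subsets of $\mathbb R\times\mathbb R^r$ defined over $\overline{\mathbb Q}\cap\mathbb R$. By Tarski's theorem, it is decidable whether $I_j$ is a certificate for $T$.

> **Procedure 1.** For $n=0,1,2,\dots$:
> 1. If $(n,v(n))\notin T$, output "No" and stop.
> 2. If some $I_j$ with $j\le n$ is a certificate for $T$ and contains $(n,v(n))$, output "Yes" and stop.

The main task is to show that stability produces a certificate. Write $v=\Psi c$ with a fundamental matrix $\Psi$, and let $G$ be the real difference Galois group. Stability says that $T$ contains the tube $\{\Psi(n)zc: z\in G\text{ near }1\}$ for large $n$. This tube is invariant, but it is usually not semialgebraic, and it can be exponentially thin. We have to enlarge it considerably without leaving $T$.

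Asymptotically, $\Psi(n)$ is the product of $\hat H$ and an explicit matrix built from phases, moduli and a logarithm. We make three changes.

- The phases are allowed to range over a whole torus.
- The moduli and the logarithm are constrained only by finitely many monomial inequalities.
- The series $\hat H$ is replaced by an algebraic approximation, with a polynomially small error *inside $G$*.

Each step of the recurrence creates a new error in $G$. One part of it is contracted by later steps. The other part is summable and can be moved into $z$. So the enlarged tube is invariant.

It remains to see that the enlarged tube lies in $T$. The formal solution satisfies exactly the polynomial relations that $\Psi$ satisfies. This forces the polynomials describing $T$ to keep their signs under the enlargement.

Several ingredients have known antecedents. Dimension arguments and regions bounded by monomials appear for constant matrices in [FOOPW17, ACOW22]. Lemma 5.5 is a real version of standard Picard–Vessiot theory [PS97]. Lemma 5.8 is a group-valued version of Levinson-type asymptotics [BL87]. Quantifying over the parameters of a certificate appears in [KP10, Algorithm 2]. We prove all the versions that we need.

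## 5 Proof

### 5.1 Proof of Theorems 3.2 and 3.5

Both theorems follow from the next two lemmas.

**Lemma 5.1.** *If a certificate for $T$ accepts $v$, then $v$ satisfies $T$ stably.*

**Lemma 5.2.** *There are a semialgebraic set $\Sigma\subseteq\mathbb R^r$ and a semialgebraic family $(J^\xi)$ of subsets of $\mathbb R\times\mathbb R^r$ such that:*

- (a) *if $v$ satisfies $T$ stably, then $v(0)\in\Sigma$;*
- (b) *if $v(0)\in\Sigma$, then some $J^\xi$ is a certificate for $T$ that accepts $v$.*

*Proof of Theorem 3.2.* Enlarge the family by treating every real coefficient in its defining formula as a further parameter. Let $I^*$ be the union of those $J^\xi$ that are certificates for $T$. Being a certificate is a first-order condition on $\xi$. So $I^*$ is a certificate, defined over the coefficients of $A$ and $T$. The lemmas give

$$(1)\Rightarrow(2)\Rightarrow v(0)\in\Sigma\Rightarrow(3)\Rightarrow(1).$$

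If the $T_x$ are convex cones, replace each $I^*_x$ by the convex cone that it generates. The result is semialgebraic by Carathéodory's theorem. It is a certificate because $A(x)$ is linear. ∎

*Proof of Theorem 3.5.* Both outputs of Procedure 1 are correct. If $v$ leaves $T$, it outputs "No". Otherwise it halts exactly when some $I_j$ is a certificate that accepts $v$. By Theorem 3.2, this means that $v$ satisfies $T$ stably. ∎

*Proof of Lemma 5.1.* Let $X\subseteq\mathbb R\times\mathbb R^r$ be the zero set of the identities of $v$. They generate an ideal of $K[y]$ that is stable under $\tau^{\pm1}$. By (3), there is $n_0$ with $A(n)X_n=X_{n+1}$ for $n\ge n_0$. Hence every specialization $w$ satisfies $(n,w(n))\in X$ for all $n\ge n_0$.

The Zariski closure of any tail of the orbit $\{(n,v(n))\}$ contains $X$. So every semialgebraic set containing a tail has dimension at least $\dim X$.

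Let $I$ accept $v$, and put $W=X\setminus I$. The set $\overline W\setminus W$ is empty or has dimension less than $\dim X$ [BCR98, §2.8], so it contains no tail. Since some tail avoids $W$, there is $N\ge n_0$ with $(N,v(N))\notin\overline W$. Every specialization $w$ close enough to $v$ then has $(N,w(N))\in I$, and so it stays in $T$ from $N$ on. ∎

The rest of this section proves Lemma 5.2.

### 5.2 Normalization

We use multi-index notation, such as $a^\mu=a_1^{\mu(1)}\cdots a_s^{\mu(s)}$.

**Lemma 5.3.** *It suffices to prove Lemma 5.2 when the following data exist.*

- *A group $\Gamma=\mathbb T\times\mathbb R_{>0}^s\times\mathbb R$, where $\mathbb T=(S^1)^{s'}$ and the last factor is additive, and a homomorphism*
$$\iota\colon\Gamma\to\mathrm{GL}_r(\mathbb R),\qquad\iota(t,a,\ell)=\Omega(t)D(a)\exp(\ell\Lambda).$$
*Here $\Omega(t)$ is orthogonal and polynomial in $\operatorname{Re}t,\operatorname{Im}t$, the matrix $\Lambda$ is nilpotent, and $D(a)=\operatorname{diag}(a^{\mu_1},\dots,a^{\mu_r})$ with $\mu_i\in\mathbb Z^s$.*
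- *A semialgebraic germ $b(x)=(\omega(x),\rho(x),1/x)\in\Gamma$ such that, for integer vectors $\chi$ and $\mu$,*
$$\omega^\chi\rho^\mu\text{ is trivial only if }\chi=0\text{ and }\mu=0.\tag{5}$$
- *A matrix $\hat H\in\mathrm{GL}_r(\hat K)$ with $A\hat H=\sigma(\hat H)B$, where $B=\iota(b)$.*

*Proof. Taking $m$ steps at once.* Put $A_j(x)=A(x+j-1)\cdots A(x)$, with $A_0=1$. Then $v'(n)=v(mn)$ solves the system with matrix $A_m(mx)$. Choose $x_1>0$ beyond all real poles of $A$, and put

$$T'=\{(x,y):x\ge x_1,\ (mx+j,A_j(mx)y)\in T\text{ for }0\le j<m\}.$$

An identity of $v$ amounts to $m$ identities of $v'$, one for each residue class. So specializations of $v'$ come from specializations of $v$. Hence, if $v$ satisfies $T$ stably, then $v'$ satisfies $T'$ stably.

In the other direction, a certificate $J$ for $T'$ that accepts $v'$ yields the certificate

$$\{(mx+j,A_j(mx)y):(x,y)\in J,\ 0\le j<m\}$$

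for $T$, which accepts $v$. This construction preserves semialgebraic families. We may therefore replace the system by its $m$-step version.

Apply Theorem 2.2 and put $\zeta_j=\lim\lambda_j/|\lambda_j|$. Let $m$ be the order of the torsion subgroup of the group generated by the $\zeta_j$. The matrix $\hat H(mx)$ transforms the $m$-step system into blocks

$$\prod_{l<m}\lambda_j(mx+l)\cdot\exp\Big(\Lambda_j\sum_{l<m}\frac1{mx+l}\Big).$$

The sum is $1/x+O(x^{-2})$, and the error is removed as in Section 2.3. The limits $\zeta_j$ become $\zeta_j^m$. So we may assume that the $\zeta_j$ generate a torsion-free group.

*Choosing generators.* By (4), if $\lambda\to1$ and a positive power of $\lambda$ is trivial, then $\lambda$ is trivial. So, modulo trivial elements, the $|\lambda_j|$ generate a free abelian group, and so do the $\lambda_j/|\lambda_j|$. Choose bases $\rho_1,\dots,\rho_s>0$ and $\omega_1,\dots,\omega_{s'}$, the latter of modulus one.

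By (4), the modulus of a trivial element is trivial, and this gives (5). After absorbing trivial factors into $\hat H$, each $\lambda_j$ is a monomial in $\omega$ and $\rho$.

*Passing to real matrices.* Let $A$ act on $\mathbb C^r=\mathbb R^{2r}$, and keep $T\subseteq\mathbb R\times\mathbb R^r$. Specializations of a real solution are real, and certificates lie in $T$. So Lemma 5.2 for the doubled system implies it for the original one. Viewed as real matrices, $\hat H$ and the normal form have the stated shape. We rename $2r$ as $r$. ∎

Call a sequence $e(n)=(t(n),a(n),\ell(n))\in\Gamma$ a *model orbit* if $e(n+1)=b(n)e(n)$ for large $n$. For $\mu\in\mathbb Z^s$, put

$$\delta(\mu)=\lim_{x\to\infty}x\log\rho(x)^\mu\in[-\infty,+\infty].$$

By (4) and (5), $\delta(\mu)\notin\mathbb Q$ when $\mu\ne0$. Every model orbit satisfies $\log a(n)^\mu/\log n\to\delta(\mu)$ and $\ell(n)=\log n+O(1)$.

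We call the following conditions on $(x,e)\in\mathbb R\times\Gamma$ *persistent*:

$$a^\mu\ge x^\theta\ \ (\theta\in\mathbb Q,\ \theta<\delta(\mu)),\qquad \ell\ge M\ \ (M\in\mathbb R),\qquad \ell\le x^\eta\ \ (\eta\in\mathbb Q_{>0}).$$

Each holds at $(n,e(n))$ for large $n$, on every model orbit. For large $x$, each is preserved by $(x,e)\mapsto(x+1,b(x)e)$, because $\rho(x)^\mu\ge(1+1/x)^\theta$ and $x^\eta+1/x\le(x+1)^\eta$.

**Lemma 5.4.** *On every model orbit, $t(n)$ visits every nonempty open subset of $\mathbb T$ infinitely often.*

*Proof.* Let $\chi\neq0$ and $y(n)=t(n)^\chi$. By (4) and (5), the germ $h=1/(x(\omega^\chi-1))$ is bounded. Its real and imaginary parts are semialgebraic, hence eventually monotone. Since

$$y(n)/n=h(n)\,(y(n+1)-y(n)),$$

summation by parts shows that the partial sums of $\sum y(n)/n$ are bounded. By the Stone–Weierstrass theorem, the logarithmic means of $\varphi(t(n))$ tend to $\int_{\mathbb T}\varphi$ for every continuous $\varphi$. Apply this to a nonzero $\varphi\ge0$ supported in the open set. ∎

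From now on we fix a model orbit $e(n)$ and put $E(n)=\iota(e(n))$.

### 5.3 The Galois group

Let $Y$ be an $r\times r$ matrix of variables. For a fundamental matrix $\Phi$, let $\mathfrak a(\Phi)$ be the ideal of all $F\in K[Y]$ with $F(n,\Phi(n))=0$ for large $n$. Put

$$\mathfrak a=\{F\in K[Y]:F(\hat H\iota(\gamma))=0\text{ for all }\gamma\in\Gamma\},$$

and let $Z_x$ be the zero set of $\mathfrak a$ in $\mathrm{GL}_r(\mathbb R)$.

**Lemma 5.5.** *There is a real algebraic group $G$ with $\iota(\Gamma)\subseteq G\subseteq\mathrm{GL}_r(\mathbb R)$ such that, for large $x$, the set $Z_x$ is a single coset $YG$ and $A(x)Z_x=Z_{x+1}$. Every fundamental matrix $\Psi$ with $\Psi(n)\in Z_n$ for large $n$ satisfies $\mathfrak a(\Psi)=\mathfrak a$.*

*Proof. Step 1: actual solutions.* Let $\Phi$ be any fundamental matrix, and let $Z^\Phi_x$ be the zero set of $\mathfrak a(\Phi)$ in $\mathrm{GL}_r(\mathbb R)$. By (3), the algebraic set $G=\Phi(n)^{-1}Z^\Phi_n$ does not depend on large $n$.

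It consists of those $g$ for which $F(Y)\mapsto F(Yg)$ maps $\mathfrak a(\Phi)$ into itself. Such a map is injective on each finite-dimensional part of bounded degree, so it maps $\mathfrak a(\Phi)$ onto itself. Hence $G$ is a group, and $\mathfrak a(\Phi g)=\mathfrak a(\Phi)$ for $g\in G$. By transfer, $Z_x^\Phi$ is a coset of $G$ for all large real $x$.

*Step 2: the formal solution.* Let $L$ be the field of rational functions over $\hat K$ of a point $\mathbf e=(t,a,\ell)$ of $\Gamma$. The circle is a rational curve, so $L$ is purely transcendental over $\hat K$ and has a real closure $L'$.

Extend $\sigma$ to $L$ by $\sigma\mathbf e=b\mathbf e$, and put $\hat Y=\hat H\iota(\mathbf e)$. Then $\sigma\hat Y=A\hat Y$ and $\mathfrak a=\{F:F(\hat Y)=0\}$. In particular $\tau\mathfrak a=\mathfrak a$.

We claim that the fixed field of $\sigma$ in $L$ is $\mathbb R$. Write a nonzero fixed element as $P/Q$ with coprime $P,Q\in\hat K_{\mathbb C}[t,a,\ell]$. Then $\sigma P=\lambda P$ and $\sigma Q=\lambda Q$ for some $\lambda\in\hat K_{\mathbb C}^\times$. Suppose that $t^\chi a^\mu$ occurs in $P$ or $Q$, with coefficient $p\cdot(\ell^j+h\ell^{j-1}+\cdots)$. Then

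$$\sigma(p)\,\omega^\chi\rho^\mu=\lambda p,$$

and the monic polynomial in $\ell$ is fixed by $\sigma$. By (5), only one pair $(\chi,\mu)$ occurs in $P$ and $Q$ together. If $j>0$, then $\sigma h-h=-j/x$, which is impossible. So $P/Q$ is a fixed element of $\hat K_{\mathbb C}$, hence a constant. This proves the claim.

*Step 3: comparison.* Choose a degree bound for generators of $\mathfrak a(\Phi)$. Consider the $L$-span of the polynomials $F(\hat YX)\in L[X]$, for $F\in\mathfrak a(\Phi)$ within this bound. Applying $\sigma$ to the coefficients sends $F(\hat YX)$ to $(\tau F)(\hat YX)$, so it preserves the span. The reduced echelon basis of the span is unique. It is therefore fixed by $\sigma$, and so it has real coefficients.

By transfer, these polynomials have a common zero in $\mathrm{GL}_r(L')$. Since the equations are real, they have one in $\mathrm{GL}_r(\mathbb R)$, say $C$. Replace $\Phi$ by $\Phi C^{-1}$, and $G$ accordingly. Then $\mathfrak a(\Phi)\subseteq\mathfrak a$.

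The ideal $\mathfrak a$ has the invertible zero $\hat H$, so $Z_n\ne\emptyset$ for large $n$. By (3), some fundamental matrix $\Phi g$ satisfies $\mathfrak a\subseteq\mathfrak a(\Phi g)$. Then $g\in G$, and

$$\mathfrak a\subseteq\mathfrak a(\Phi g)=\mathfrak a(\Phi)\subseteq\mathfrak a.$$

Finally, $\hat H$ and $\hat H\iota(\gamma)$ are both zeros of $\mathfrak a$. The coset property, transferred to $\hat K$, gives $\iota(\gamma)\in G$. The other assertions follow from Step 1. ∎

A *$k$-frame* is a matrix $H\in\mathrm{GL}_r(K)$ with $H(x)\in Z_x$ for large $x$ and

$$\hat H^{-1}H=1+O(x^{-k-2}),\qquad R:=\sigma(H)^{-1}AHB^{-1}=1+O(x^{-k-2}).\tag{6}$$

By Lemma 5.5, $R(x)\in G$ for large $x$.

Frames exist for every $k$. Truncate $\hat H$ to a matrix $H_0$ over $K$ with $\|\hat H-H_0\|\le x^{-k'}$. The ideal $\mathfrak a$ has an invertible zero within $x^{-k'}$ of $H_0$ over $\hat K$. By transfer it has such a zero $H$ over $K$. For large $k'$, this $H$ satisfies (6).

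### 5.4 Controlling the errors

The matrix position $(i,j)$ has weight $\mu_i-\mu_j$ under conjugation by $D(a)$. Let $\mathfrak n$ be the space of matrices supported on the positions with $\delta(\mu_i-\mu_j)=-\infty$. Let $\mathfrak p$ be the space supported on the other positions.

Both spaces are closed under multiplication, and $1\in\mathfrak p$. Both are sums of weight spaces. Since $\Gamma$ is commutative, both are stable under conjugation by $\iota(\Gamma)$. Put $U=G\cap(1+\mathfrak n)$.

Choose an integer $\kappa_0>0$ with $\delta(\mu_i-\mu_j)>-\kappa_0$ at all positions of $\mathfrak p$. Call $(x,e)$ *tame* if $0\le\ell\le x$ and $a^{\mu_i-\mu_j}\ge x^{-\kappa_0}$ at all these positions. These conditions are persistent, and they hold when $x\ge1$ and $e$ is the identity. Put $\kappa=\kappa_0+2r$.

**Lemma 5.6.**

- (a) *Every $g\in G$ near $1$ factors as $g=up$ with $u\in U$, $p\in G\cap\mathfrak p$ and $\|u-1\|+\|p-1\|=O(\|g-1\|)$.*
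- (b) *For every $M$ and all large $x$, we have $\|B(x)XB(x)^{-1}\|\le(1-M/x)\|X\|$ for $X\in\mathfrak n$.*
- (c) *For large $x$ and tame $(x,e)$, we have $\|\iota(e)^{-1}X\iota(e)\|\le x^\kappa\|X\|$ for $X\in\mathfrak p$.*

*Proof.* (a) Since $D(a)\in G$, the Lie algebra $\mathfrak g$ of $G$ is a sum of weight spaces. So $\mathfrak g=(\mathfrak g\cap\mathfrak n)\oplus(\mathfrak g\cap\mathfrak p)$. Apply the inverse function theorem to $(X,X')\mapsto\exp X\exp X'$.

(b) Conjugation by $\Omega(\omega)$ is an isometry, and conjugation by $\exp(\Lambda/x)$ has norm $1+O(1/x)$. At the positions of $\mathfrak n$, we have $\rho(x)^{\mu_i-\mu_j}\le1-M'/x$ for every $M'$ and large $x$.

(c) The diagonal factor contributes at most $x^{\kappa_0}$, and $\exp(\pm\ell\Lambda)=O(x^{r-1})$. ∎

**Lemma 5.7.** *Let $k\ge1$ and let $H$ be a $k$-frame. For large $x$ and every $u\in U$ with $\|u-1\|\le x^{-k}$, we have*

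$$A(x)H(x)u=H(x+1)\,u'p\,B(x),$$

*where $u'\in U$, $\|u'-1\|\le(x+1)^{-k}$, $p\in G\cap\mathfrak p$ and $\|p-1\|\le x^{-k-1}$.*

*Proof.* Put $\tilde u=B(x)uB(x)^{-1}\in U$. The left-hand side equals $H(x+1)R(x)\tilde uB(x)$. By Lemma 5.6(b),

$$\|\tilde u-1\|\le\Big(1-\frac{k+1}x\Big)x^{-k}.$$

By Lemma 5.6(a), $\tilde u^{-1}R(x)\tilde u=u_1p$ with $u_1,p=1+O(x^{-k-2})$, uniformly in $u$. Put $u'=\tilde uu_1$. For large $x$,

$$\|u'-1\|\le\Big(1-\frac{k+1}x\Big)x^{-k}+O(x^{-k-2})\le\Big(1-\frac kx\Big)x^{-k}\le(x+1)^{-k}.\qquad∎$$

**Lemma 5.8.** *There is a fundamental matrix $\Psi$ such that, for every $k$, every $k$-frame $H$ and large $n$,*

$$\Psi(n)=H(n)g(n)E(n),\qquad g(n)\in G,\qquad g(n)=1+O(n^{-k-2}).$$

*In particular, $\mathfrak a(\Psi)=\mathfrak a$.*

*Proof.* For each $k\ge k_0:=2\kappa+2$, choose a $k$-frame $H_k$. Start with $u=1$ at a large index and iterate Lemma 5.7. This gives

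$$A(n)H_k(n)u(n)=H_k(n+1)u(n+1)p(n)B(n).$$

Put $q(n)=E(n+1)^{-1}p(n)E(n+1)\in G$. Then $H_k(n)u(n)E(n)z(n)$ solves (2) whenever $z(n+1)=q(n)z(n)$.

For large $n$ and $m\ge n$, the pair $(m+1,\,e(m+1)e(n)^{-1})$ is tame, by persistence. Lemma 5.6(c) gives

$$E(n)q(m)E(n)^{-1}=1+O(m^{\kappa-k-1}),$$

uniformly in $n$. So the product $z(n)=q(n)^{-1}q(n+1)^{-1}\cdots$ converges in $G$, and $E(n)z(n)E(n)^{-1}=1+O(n^{\kappa-k})$. We obtain a fundamental matrix $\Psi_k$ with $\Psi_k(n)\in Z_n$ for large $n$ and

$$\Psi_k(n)=H_k(n)\big(1+O(n^{\kappa-k})\big)E(n).\tag{7}$$

Put $\Psi=\Psi_{k_0}$, and write $\Psi=\Psi_kC$ with $C$ constant. By (6) and (7), $E(n)CE(n)^{-1}=1+O(n^{-\kappa-2})$. Let $X$ be the $\mathfrak p$-component of $C-1$. By Lemma 5.6(c),

$$\|X\|\le n^\kappa\|E(n)XE(n)^{-1}\|\to0.$$

Thus $C-1\in\mathfrak n$. By Lemma 5.6(b), $E(n)CE(n)^{-1}-1$ decays faster than every power of $n$. So (7) holds with $\Psi$ in place of $\Psi_k$, for every $k\ge k_0$.

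Given a $k$-frame $H$, apply this at an index $k'\ge\max(k_0,k+\kappa+2)$, and use $H^{-1}H_{k'}=1+O(x^{-k-2})$. The assertions $g(n)\in G$ and $\mathfrak a(\Psi)=\mathfrak a$ follow from Lemma 5.5. ∎

### 5.5 Signs of polynomials near the orbit

Consider real polynomials

$$F(x,Y,a,\ell)=\sum_{\mu,j}F_{\mu j}(x,Y)\,a^\mu\ell^j.$$

Call $\gamma\in\Gamma$ *generic for $F$* if each $F_{\mu j}$ either lies in $\mathfrak a$ or is nonzero at $\hat H\iota(\gamma)$. Any finite set of polynomials has a common generic $\gamma$. Indeed, each $F_{\mu j}\notin\mathfrak a$ excludes only a proper algebraic subset of the connected group $\Gamma$.

**Lemma 5.9.** *For every $d$ there are $k\ge\kappa+2$, a $k$-frame $H$, and a finite set $\mathcal C$ of persistent conditions that includes tameness, with the following properties. Put*

$$\mathcal N(\gamma,M,x_0)=\{(x,H(x)g\iota(\gamma),a,\ell):x\ge x_0,\ g\in G,\ \|g-1\|\le x^{-k},\ \ell\ge M,\ \mathcal C\text{ holds}\}.$$

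- (a) *If $\deg F\le d$ and $\gamma$ is generic for $F$, then $F$ has a constant sign $\operatorname{sgn}(F,\gamma)\in\{-1,0,1\}$ on $\mathcal N(\gamma,M,x_0)$ for all large $M$ and $x_0$.*
- (b) *For each sign $\epsilon$, the condition "$\gamma$ is generic for $F$ and $\operatorname{sgn}(F,\gamma)=\epsilon$" is semialgebraic in $\gamma$ and the coefficients of $F$.*

*Proof.* The series $P(x,\hat H)$, for real polynomials $P$ of degree at most $d$, form a finite-dimensional real vector space $V$. So its nonzero elements have a finite set $\mathcal V$ of leading exponents. Every $F_{\mu j}(x,\hat H\iota(\gamma))$ lies in $V$.

Choose $\nu_0\ge1$ with $\hat H=O(x^{\nu_0})$. Choose $k\ge\kappa+2$ with $d\nu_0-k<\min\mathcal V$, and a $k$-frame $H$. Replacing $\hat H$ by $H$, and then $H$ by $Hg$, changes a polynomial of degree at most $d$ by $O(x^{d\nu_0-k})$. Hence, if $F_{\mu j}(x,\hat H\iota(\gamma))$ has leading term $\beta x^\nu$, then

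$$F_{\mu j}(x,H(x)g\iota(\gamma))=\beta x^\nu(1+o(1)),\tag{8}$$

uniformly for $\|g-1\|\le x^{-k}$. If instead $F_{\mu j}\in\mathfrak a$, then the left-hand side is exactly zero for large $x$ and $g\in G$, because $H(x)g\iota(\gamma)\in Z_x$.

Now consider the finitely many monomials $x^\nu a^\mu\ell^j$ with $\nu\in\mathcal V$ and $\deg(a^\mu\ell^j)\le d$. Order them by growth along a model orbit. This order is total, because $\delta(\mu-\mu')=\nu'-\nu$ forces $\mu=\mu'$ and $\nu=\nu'$. If $x^\nu a^\mu\ell^j$ is larger than $x^{\nu'}a^{\mu'}\ell^{j'}$, then one of two cases holds.

- **$\delta(\mu-\mu')>\nu'-\nu$.** Choose a rational $\theta$ strictly between these values, and a rational $\eta>0$ with $\nu'-\nu-\theta+d\eta<0$. Put the conditions $a^{\mu-\mu'}\ge x^\theta$ and $\ell\le x^\eta$ in $\mathcal C$. For $M\ge1$, the ratio of the smaller monomial to the larger is at most $x^{\nu'-\nu-\theta+d\eta}$ on $\mathcal N$.
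- **$(\nu,\mu)=(\nu',\mu')$ and $j>j'$.** Then this ratio is at most $1/M$ on $\mathcal N$.

Add the tameness conditions to $\mathcal C$. By (8), for large $M$ and $x_0$, the sign of $F$ on $\mathcal N$ is the sign of the coefficient $\beta$ of the largest monomial that occurs. It is zero if none occurs. This proves (a).

For (b), membership in $\mathfrak a$ is a linear condition on the coefficients. Choose a basis of $V$ with distinct leading exponents. The coordinates of $F_{\mu j}(x,\hat H\iota(\gamma))$ are polynomials in the coefficients of $F$ and the entries of $\iota(\gamma)$. Their signs determine whether this series vanishes, its leading exponent, and the sign of its leading coefficient. ∎

### 5.6 Proof of Lemma 5.2

Put $G_\varepsilon=\{z\in G:\|z-1\|<\varepsilon\}$. A *ball* will mean a nonempty intersection of $\mathbb T$ with an open Euclidean ball, so $\mathbb T$ itself is a ball. For $c\in\mathbb R^r$, $\varepsilon>0$ and a ball $\Delta$, put

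$$S(c,\varepsilon,\Delta)=\{(x,Y,a,\ell):(x,\,Y\iota(t,a,\ell)zc)\in T\text{ for all }t\in\Delta,\ z\in G_\varepsilon\}.$$

By quantifier elimination, these sets are defined by one Boolean formula in the signs of finitely many polynomials. The coefficients of these polynomials depend polynomially on $c$, $\varepsilon$, and the centre and radius of $\Delta$. Let $d$ bound their degrees, and take $k$, $H$ and $\mathcal C$ from Lemma 5.9.

Call $(c,\varepsilon,\Delta,\gamma)$ *good* if $\gamma$ is generic for these polynomials and the signs $\operatorname{sgn}(F,\gamma)$ satisfy the formula. This is a semialgebraic condition. For generic $\gamma$ and large $M$ and $x_0$, we have the following dichotomy:

$$\mathcal N(\gamma,M,x_0)\subseteq S(c,\varepsilon,\Delta)\text{ if the tuple is good, and the two sets are disjoint otherwise.}\tag{9}$$

Take $\Psi$ and $g(n)$ from Lemma 5.8, and define

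$$\Sigma=\{\Psi(0)c:(c,\varepsilon,\mathbb T,\gamma)\text{ is good for some }\varepsilon,\gamma\}.$$

For $\xi=(c,\varepsilon,\gamma,M,x_0)$, let $J^\xi$ be the set of all points

$$\big(x,\ H(x)\,u\,\iota(\gamma e)\,z\,c\big)\tag{10}$$

such that:

- $x\ge x_0$;
- $u\in U$ and $\|u-1\|\le x^{-k}$;
- $e=(t,a,\ell)\in\Gamma$ satisfies $\mathcal C$ and $\ell\ge M$;
- $z\in G$ and $\|z-1\|\le\varepsilon-1/x$.

The set $\Sigma$ and the family $(J^\xi)$ are semialgebraic.

*Proof of (a).* Let $v=\Psi c$ satisfy $T$ stably. If $F$ is an identity of $v$, then $F(x,Yc)\in\mathfrak a(\Psi)=\mathfrak a$. So $\Psi zc$ is a specialization of $v$ for every $z\in G$. By stability, there are $\varepsilon$ and $N$ such that

$$(n,\Psi(n)z_1z_2c)\in T\qquad\text{for all }n\ge N\text{ and }z_1,z_2\in G_\varepsilon.\tag{11}$$

Cover $\mathbb T$ by finitely many balls $\Delta_i$ such that $\Omega(t'^{-1}t)\in G_\varepsilon$ whenever $t,t'\in\Delta_i$. Choose $\gamma$ generic for the polynomials defining $S(c,\varepsilon,\mathbb T)$ and all the $S(c,\varepsilon,\Delta_i)$. Choose $M$ and $x_0$ so that (9) holds for all these sets, and write $\mathcal N=\mathcal N(\gamma,M,x_0)$.

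The sequence $\gamma^{-1}e(n)=(t'(n),a'(n),\ell'(n))$ is a model orbit. Put $Y_n=H(n)g(n)\iota(\gamma)$. For large $n$, the point $(n,Y_n,a'(n),\ell'(n))$ lies in $\mathcal N$, and

$$Y_n\,\iota(t,a'(n),\ell'(n))=\Psi(n)\,\Omega(t'(n)^{-1}t).$$

By (11), this point lies in $S(c,\varepsilon,\Delta_i)$ whenever $t'(n)\in\Delta_i$. By Lemma 5.4, that happens infinitely often for each $i$. So $\mathcal N$ meets every $S(c,\varepsilon,\Delta_i)$.

By (9), $\mathcal N$ is contained in each of these sets, and hence in their intersection $S(c,\varepsilon,\mathbb T)$. Therefore $(c,\varepsilon,\mathbb T,\gamma)$ is good, and $v(0)\in\Sigma$.

*Proof of (b).* Let $v=\Psi c$, with $(c,\varepsilon,\mathbb T,\gamma)$ good. Take $M$ and $x_0$ large. By (9), $J^\xi\subseteq T$.

To prove invariance, take a point (10) and put $e^+=b(x)e$. By persistence, $(x+1,e^+)$ satisfies $\mathcal C$ and $\ell\ge M$. Lemma 5.7 gives

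$$A(x)H(x)u\,\iota(\gamma e)z=H(x+1)u'\,\iota(\gamma e^+)z',\qquad z'=\iota(\gamma e^+)^{-1}p\,\iota(\gamma e^+)\,z\in G,$$

where $u'\in U$ and $\|u'-1\|\le(x+1)^{-k}$. By Lemma 5.6(c),

$$\|z'-z\|=O(x^{\kappa-k-1})=O(x^{-3}),$$

with a constant independent of the chosen point and of $x_0$. For large $x_0$, this is at most $\frac1x-\frac1{x+1}$. So $\|z'-1\|\le\varepsilon-\frac1{x+1}$, and $J^\xi$ is a certificate.

Finally, Lemma 5.6(a) gives $g(n)=u(n)p(n)$, with both factors $1+O(n^{-k-2})$. Then

$$v(n)=H(n)\,u(n)\,\iota\big(\gamma\cdot\gamma^{-1}e(n)\big)\,z(n)\,c,\qquad z(n)=E(n)^{-1}p(n)E(n).$$

By Lemma 5.6(c), $z(n)\to1$. The model orbit $\gamma^{-1}e(n)$ satisfies $\mathcal C$ and $\ell\ge M$ for large $n$. So $J^\xi$ accepts $v$. ∎

## 6 Application

We apply Theorem 3.2 to two solutions on the exceptional hyperplane of Theorem 1.1.

**Example 6.1 (no certificate exists).** Let

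$$8(n+1)f(n+2)=(14n+11)f(n+1)-(6n+3)f(n),\qquad f(0)=2,\quad f(1)=1.\tag{12}$$

The characteristic roots are $1$ and $3/4$. Put $h(n)=\binom{2n}n(3/16)^n$, whose term ratio is $W=\frac{3(2x+1)}{8(x+1)}$. Since $\sum_{j\ge0}h(j)=2$, we have

$$f(n)=\sum_{j\ge n}h(j)>0.$$

For every $\varepsilon>0$, the solution $f-\varepsilon$ is ultimately negative. We show that $(f(n),f(n+1))$ has no nonzero identity. Then, by Corollary 3.3, no positivity certificate accepts $f$.

Since $h(n)=f(n)-f(n+1)$, we may consider identities of $(h,f)$ instead. The sequence $h$ decays exponentially, so no nonzero identity involves $h$ alone. If nonzero identities exist, they generate an ideal of $\mathbb R(x,h)[y]$ with a monic generator $y^j+qy^{j-1}+\cdots$, where $j\ge1$. This generator is fixed by $(x,h,y)\mapsto(x+1,Wh,y-h)$, so $\sigma q-q=jh$.

Expand $q/j$ as a Laurent series in $h$. The coefficient $R\in\mathbb R(x)$ of $h$ satisfies

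$$W(x)R(x+1)-R(x)=1.$$

In any class modulo $\mathbb Z$ that contains poles of $R$, the leftmost pole must be $1/2$ and the rightmost must be $-1$. This is impossible, so $R$ is a polynomial. Since $W\to3/4$, it must be constant. This is also impossible, because $W$ is not constant.

Thus no choice of semialgebraic certificates removes the exceptional hyperplane from Theorem 1.1, even at order two with integer data.

**Example 6.2 (a certificate exists).** For a solution $w$ of (12), put $g_w(n)=w(n)^2+w(n+1)^2$. There is a matrix $M$ over $\mathbb Q(x)$ such that

$$\big(g_w(n),g_w(n+1),g_w(n+2)\big)^{\mathsf T}=M(n)\big(w(n)^2,\ w(n)w(n+1),\ w(n+1)^2\big)^{\mathsf T}.$$

The sequences $g_w$ span the same space as $1$, $f(n)+f(n+1)$ and $g_f(n)$. The term ratios of these three sequences tend to $1$, $3/4$ and $9/16$. So, for large $n$, they form a basis of solutions of a third-order recurrence of Poincaré type with these characteristic roots.

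The solution $g_f$ tends to zero. It therefore lies on the exceptional plane and is not robustly ultimately positive. Nevertheless, for large $N$ it is accepted by the positivity certificate

$$\{(x,\ M(x)(\alpha^2,\alpha\beta,\beta^2)^{\mathsf T}):x\ge N,\ (\alpha,\beta)\ne(0,0)\}.$$

The ultimately negative solutions $g_f-\varepsilon$ do not satisfy the quadratic identity of $g_f$, so they are not specializations. Procedure 1 proves the positivity of $g_f$ from the third-order recurrence and the initial values alone.

**Remark 6.3.** It is conjectured in [Hag26, §3.1] that a certain sufficient condition for the existence of a robustly ultimately positive solution of

$$f(n+3)=f(n+2)+P(n)f(n+1)+Q(n)f(n)$$

is also necessary when $\lim P<1$. That condition requires $\lim P\ge-1/3$, and so the conjecture needs a further hypothesis. For $P=-1$ and $Q=21$, the characteristic polynomial is $(x-3)(x^2+2x+7)$. Since $\sqrt7<3$, the solution $3^n$ is robustly ultimately positive.

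## 7 Future work

Theorem 3.2 makes stability semi-decidable for algebraic input. We have not shown that it is decidable. Example 6.1 indicates the difficulty: there, stability fails because an infinite sum is exactly $2$.

We have also not shown that $I^*$ can be computed from $A$ and $T$. Procedure 1 avoids this by enumeration, and we give no bound on its running time. A direct construction with degree bounds would be needed for practical use.

Finally, it would be useful to know when linear inequalities, such as the scaled differences of [Hag26], are enough. Another open question is whether the completeness theorem extends to recurrences whose coefficients depend on a continuous parameter.
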